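\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vj}{\mathbf{j}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Div}{div}
\newcommand{\intO}[1]{\int_\Omega #1\,\mathrm{d}x}
\newcommand{\intB}[1]{\int_{\partial\Omega} #1\,\mathrm{dS}}

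\begin{document}

\title{A one-level construction of stationary solutions\\
to the planar Navier--Stokes--Fourier system\\ with hard sphere pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Ciuperca, Feireisl, Jai and Petrov on
stationary weak solutions of the Navier--Stokes--Fourier system in a bounded planar
domain with impermeable boundary. The density is treated as a bounded function of the
ratio of pressure to temperature, and momentum and heat are transported by the
solenoidal part of the mass flux. One fixed point argument and one limit passage then
suffice. The assumptions on the transport coefficients are weaker than the original ones.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider a compressible, viscous, heat conducting fluid in steady motion in a bounded
domain $\Omega\subset\R^2$. Its density $\vr$, velocity $\vu$ and absolute temperature
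$\vt$ solve the \emph{Navier--Stokes--Fourier system}
\begin{subequations}\label{NSF}
\begin{align}
&\Div(\vr\vu)=0,\\
&\Div(\vr\vu\otimes\vu)+\nabla p=\Div\bS+\vr\vf,\\
&\Div\Bigl[\Bigl(\frac12\vr|\vu|^2+\vr e+p\Bigr)\vu+\vq-\bS\vu\Bigr]
 =\vr\vf\cdot\vu+\vr G.
\end{align}
\end{subequations}
Here $p$ is the pressure, $e$ the internal energy, $\vf$ a body force and $G$ a heat
source. The laws of Newton and Fourier give
\begin{equation}\label{NF}
\bS=\bS(\vt,\nabla\vu)=2\mu(\vt)\bD^0\vu+\lambda(\vt)\Div\vu\,\bI,\qquad
\vq=-\kappa(\vt)\nabla\vt,
\end{equation}
where $\bD\vu$ is the symmetric part of $\nabla\vu$ and
$\bD^0\vu=\bD\vu-\frac12\Div\vu\,\bI$. The wall moves tangentially and exchanges heat
with the fluid:
\begin{equation}\label{BC}
\vu=\bar\vu,\qquad \bar\vu\cdot\vn=0,\qquad \vq\cdot\vn=L(\vt-\bar\vt)
\qquad\text{on }\partial\Omega .
\end{equation}
The pressure is of \emph{hard sphere} type: $p=\vr\vt h(\vr)$, where $h$ blows up at a
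finite density $\bar\vr$.

The large data theory of \eqref{NSF} starts with Lions \cite{Lions}. For pressures with
power growth in $\vr$ it was developed, among others, by Mucha and Pokorn\'y \cite{MP}
and by Novotn\'y and Pokorn\'y \cite{NP}. Weak solutions of the hard sphere problem
\eqref{NSF}--\eqref{BC} were constructed by Ciuperca, Feireisl, Jai and Petrov
\cite{CFJP}. Their scheme has four levels: a Galerkin approximation, a truncation of the
pressure, a diffusion of mass, and a modification of the transport coefficients. Its
solvability is referred to the method of \cite{NP}. The temperature estimates and the
compactness of the density are each needed at two levels, and the latter uses a
commutator estimate of Coifman--Meyer type, following Feireisl \cite{F}. We know of no
other proof. The recent three-dimensional results of Guo and Pokorn\'y \cite{GP} rest on
a version of the same scheme with five parameters.

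Our aim is to prove the theorem of \cite{CFJP}, including the solvability of the
approximate problem, with a single limit passage. Three observations make this possible.
\begin{itemize}
\item We take $\pi=p/\vt$ as the unknown in place of $\vr$. The density is a bounded
Lipschitz function of $\pi$. Thus $\vr<\bar\vr$ holds by definition, and there is no
singularity to truncate.

\item We regularize the equation of continuity to $\Div(\vr\vu)=\ep\Delta\pi$, and we use
$\vj=\vr\vu-\ep\nabla\pi$ in both convective terms. This field is the Helmholtz
projection of $\vr\vu$. It is solenoidal, so the energy and entropy balances hold
without errors to be absorbed. It also inherits the $L^q$ bounds of $\vu$, uniformly in
$\ep$. One set of estimates therefore serves both the fixed point argument and the limit.

\item We divide the effective viscous flux by $\mu+\lambda$ only after two products have
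been shown to converge weakly. Pointwise convergence of the viscosities is then enough,
and the Coifman--Meyer estimate is not needed.
\end{itemize}

Several ideas are borrowed. The mechanism of the temperature estimate is that of
\cite{CFJP}: Trudinger's inequality for $\log\vt$, a normalization of $\vt$ on the
boundary, and a Hopf type extension of $\bar\vu$ with small Lebesgue norm (see also
\cite{CFJP18}). We give it a direct form. Compactness of the density through the
effective viscous flux and monotonicity is due to Lions \cite{Lions}. Transport by a
mass flux different from $\vr\vu$ occurs in Brenner's model, studied by Feireisl and
Vasseur \cite{FV}. The term $\ep\Delta\pi$ resembles the stabilization of Brezzi and
Pitk\"aranta \cite{BP}, and enforcing bounds by a change of unknown is familiar from
J\"ungel's work \cite{J}. No statement from these papers is used in the proof.

Section \ref{M} contains the hypotheses and the theorem. The approximate system is
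introduced in Section \ref{A}, estimated in Section \ref{U} and solved in
Section \ref{S}. We let $\ep\to0$ in Section \ref{E} and close with some comments in
Section \ref{C}.

\section{Main result}\label{M}

Throughout the proof, $r$, $q$ and $\beta$ denote arbitrary exponents with
\[
1<r<2,\qquad 1<q<\infty,\qquad \beta\in\R .
\]
We write $a\lesssim b$ if $a\le cb$ with $c$ depending only on the data and on these
exponents. The norms of $L^q(\Omega)$ and $W^{1,q}(\Omega)$ are $\|\cdot\|_q$ and
$\|\cdot\|_{1,q}$. We set $y^+=\max\{y,0\}$ and
$\vu\otimes\vj:\nabla\bphi=\sum_{i,k}u_ij_k\partial_k\varphi_i$.

\subsection{Data and constitutive relations}

Let $L$, $c_v$, $\bar\vr$ be positive constants, and let
\begin{equation}\label{H1}
\begin{gathered}
\vf\in L^\infty(\Omega;\R^2),\qquad 0\le G\in L^\infty(\Omega),\qquad
\bar\vt\in L^\infty(\partial\Omega),\quad \operatorname*{ess\,inf}_{\partial\Omega}\bar\vt>0,\\
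\bar\vu\in W^{1,\infty}(\Omega;\R^2),\qquad \Div\bar\vu=0,\qquad
\bar\vu\cdot\vn|_{\partial\Omega}=0 .
\end{gathered}
\end{equation}
The equations of state are
\begin{equation}\label{H2}
\begin{gathered}
p=\vr\vt h(\vr),\qquad e=c_v\vt,\\
h\in C[0,\bar\vr)\cap C^1(0,\bar\vr),\qquad h(0)=h_0>0,\qquad h'\ge0,\qquad
\lim_{z\to\bar\vr}h(z)=\infty .
\end{gathered}
\end{equation}
The transport coefficients are continuous on $(0,\infty)$ and obey
\begin{equation}\label{H3}
1\lesssim\mu(\vt),\lambda(\vt)\lesssim1+\vt^\alpha,\qquad
1\lesssim\kappa(\vt)\lesssim1+\vt^\gamma,\qquad 0\le\alpha<1,\quad \gamma\ge0 .
\end{equation}

\subsection{Weak formulation}

Given a total mass $M\in(0,\bar\vr|\Omega|)$, put $\vr_M=M/|\Omega|$ and define the entropy
\[
s(\vr,\vt)=c_v\log\vt-\int_{\vr_M}^{\vr}\frac{h(z)}{z}\,\mathrm{d}z .
\]
The product $\vr s$ extends continuously by $0$ to $\vr=0$. With the abbreviation
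\[
\cM(\bphi)=\intO{\bigl[\vr\vu\otimes\vu:\nabla\bphi+p\Div\bphi-\bS:\nabla\bphi
+\vr\vf\cdot\bphi\bigr]},
\]
a weak solution in the sense of \cite{CFJP} is defined by four conditions.
\begin{itemize}
\item \textbf{Equation of continuity.} For all $\varphi\in W^{1,\infty}(\Omega)$,
\begin{equation}\label{W1}
\intO{\vr\vu\cdot\nabla\varphi}=0 .
\end{equation}
\item \textbf{Momentum balance.} For all $\bphi\in W^{1,\infty}_0(\Omega;\R^2)$,
\begin{equation}\label{W2}
\cM(\bphi)=0,\qquad\text{and}\qquad \vu|_{\partial\Omega}=\bar\vu|_{\partial\Omega}.
\end{equation}
\item \textbf{Total energy balance.} For all $\varphi\in W^{1,\infty}(\Omega)$,
\begin{multline}\label{W3}
\intO{\Bigl[\Bigl(\frac12\vr|\vu|^2+\vr e+p\Bigr)\vu+\vq-\bS\vu\Bigr]\cdot\nabla\varphi}\\
=L\intB{(\vt-\bar\vt)\varphi}-\intO{\vr(G+\vf\cdot\vu)\varphi}+\cM(\varphi\bar\vu).
\end{multline}
\item \textbf{Entropy inequality.} For all $\varphi\in W^{1,\infty}(\Omega)$ with $\varphi\ge0$,
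\begin{multline}\label{W4}
\intO{\varphi\Bigl[\frac{\bS:\nabla\vu+\vr G}{\vt}+\kappa(\vt)|\nabla\log\vt|^2\Bigr]}\\
\le L\intB{\varphi\Bigl(1-\frac{\bar\vt}{\vt}\Bigr)}
-\intO{\Bigl(\frac{\vq}{\vt}+\vr s\vu\Bigr)\cdot\nabla\varphi}.
\end{multline}
\end{itemize}

\subsection{The existence theorem}

\begin{Theorem}\label{T}
Let $\Omega\subset\R^2$ be a bounded $C^{2+\nu}$ domain, assume \eqref{H1}--\eqref{H3},
and let $0<M<\bar\vr|\Omega|$. Then \eqref{W1}--\eqref{W4} has a solution
$[\vr,\vu,\vt]$ with $\intO{\vr}=M$, such that $0\le\vr<\bar\vr$ and $\vt>0$ a.e., and
\[
\vu\in W^{1,r}(\Omega;\R^2),\qquad \vt^\beta\in W^{1,r}(\Omega),\qquad
\log\vt\in W^{1,2}(\Omega),\qquad p\in L^r(\Omega)
\]
for all $1\le r<2$ and $\beta\in\R$.
\end{Theorem}

This contains \cite[Theorem 2.1]{CFJP}, where $\mu$, $\lambda$, $\kappa$ are of class
$C^1$ and all comparable to $1+\vt^\alpha$. The condition $M<\bar\vr|\Omega|$ is a
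standing assumption there as well \cite[Section 2.2]{CFJP}, and it is forced by
$\vr<\bar\vr$.

\section{Approximate system}\label{A}

\subsection{The equations}

The function $P(z)=zh(z)$ maps $[0,\bar\vr)$ onto $[0,\infty)$ and satisfies
\begin{equation}\label{mono}
(P(y)-P(z))(y-z)\ge h_0(y-z)^2 .
\end{equation}
Let $R$ be its inverse, extended by zero to $(-\infty,0)$. Then $R$ is Lipschitz on $\R$
and $C^1$ on $(0,\infty)$, with $0\le R<\bar\vr$ and $R(y)\le y^+/h_0$.

Fix $\ep\in(0,1)$ and a standard mollifier $\omega_\ep$. We also introduce $t\in[0,1]$,
which serves only as the homotopy parameter in Section \ref{S}; the case of interest is
$t=1$. The unknown is
\[
[\pi,\vu,\vt]\in X=W^{1,4}(\Omega;\R^4)\subset C^{0,1/2}(\overline\Omega;\R^4),
\]
and we associate with it
\begin{equation}\label{def}
\vr=R(\pi),\qquad p=t\vt^+\pi,\qquad \Theta=\ep+t\,\omega_\ep*(1_\Omega\vt^+).
\end{equation}
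The transport coefficients are evaluated at $\Theta$. We write $\mu_\ep=\mu(\Theta)$,
$\lambda_\ep=\lambda(\Theta)$, $\kappa_\ep=\kappa(\Theta)$ and
$\bS_\ep=\bS(\Theta,\nabla\vu)$. An \emph{approximate solution} is an element of $X$ with
$\intO{\vr}=M$ and $\vu|_{\partial\Omega}=\bar\vu|_{\partial\Omega}$ such that
\begin{subequations}
\begin{align}
&\intO{\vj\cdot\nabla\varphi}=0,\qquad\text{where}\quad \vj=t\vr\vu-\ep\nabla\pi,
\label{A1}\\
&\intO{\bS_\ep:\nabla\bphi}
=\intO{\bigl[\vu\otimes\vj:\nabla\bphi+p\Div\bphi+t\vr\vf\cdot\bphi\bigr]},\label{A2}\\
&\intO{\kappa_\ep\nabla\vt\cdot\nabla\varphi}+L\intB{(\vt-\bar\vt)\varphi}\notag\\
&\qquad\qquad=\intO{\bigl[c_v\vt^+\vj\cdot\nabla\varphi
+(\bS_\ep:\nabla\vu-p\Div\vu+t\vr G)\varphi\bigr]}\label{A3}
\end{align}
\end{subequations}
for all $\varphi\in W^{1,4/3}(\Omega)$ and $\bphi\in W^{1,4/3}_0(\Omega;\R^2)$.

Recall the \emph{Helmholtz decomposition} \cite[Section III.1]{Galdi}. Every
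$\mathbf F\in L^q(\Omega;\R^2)$ is uniquely the sum of a gradient $\nabla\psi$, with
$\psi\in W^{1,q}(\Omega)$, and a field that annihilates the gradients of all functions in
$W^{1,q'}(\Omega)$. Moreover $\|\nabla\psi\|_q\lesssim\|\mathbf F\|_q$. By uniqueness the
decomposition does not depend on $q$. Equation \eqref{A1} says that
$t\vr\vu=\ep\nabla\pi+\vj$ is this decomposition, so
\begin{equation}\label{helm}
\|\vj\|_q+\|\ep\nabla\pi\|_q\lesssim\|\vu\|_q .
\end{equation}
We also note that \eqref{NF} and \eqref{H3} imply
\begin{equation}\label{stress}
|\bD\vu|^2\lesssim\bS_\ep:\nabla\vu=2\mu_\ep|\bD^0\vu|^2+\lambda_\ep(\Div\vu)^2,\qquad
|\bS_\ep|^2\lesssim(1+\Theta^\alpha)\,\bS_\ep:\nabla\vu .
\end{equation}

\subsection{Positivity}

\emph{Trudinger's inequality} \cite{Tr} states that $\intO{\exp(cv^2)}\lesssim1$ if
$\|v\|_{1,2}\le1$, for some $c=c(\Omega)>0$. We need only the consequence
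\begin{equation}\label{trud}
\intO{\exp(\beta v)}\le c(\Omega,\beta,K)\qquad\text{whenever }\|v\|_{1,2}\le K .
\end{equation}
The next proof uses Moser's logarithmic test function.

\begin{Lemma}\label{Lpos}
Every approximate solution satisfies $\pi>0$ and $\vt>0$ on $\overline\Omega$.
\end{Lemma}

\begin{proof}
Both functions are positive somewhere. For $\pi$ this follows from $M>0$. If $\vt\le0$
everywhere, then $p=0$, and \eqref{A3} with $\varphi=1$ gives $\intB{(\vt-\bar\vt)}\ge0$,
which is absurd.

Let $0<\delta<1$. Test \eqref{A1} by $1/(\pi^++\delta)$ and use $\vr\le\pi^+/h_0$. Test
\eqref{A3} by $1/(\vt^++\delta)$; the convective term has the form
$\intO{\vj\cdot\nabla F(\vt)}$ with $F$ Lipschitz, so it vanishes. We obtain
\[
\ep\|\nabla\log(\pi^++\delta)\|_2\le\frac{\|\vu\|_2}{h_0},\qquad
\intO{\kappa_\ep|\nabla\log(\vt^++\delta)|^2}\le L|\partial\Omega|+\|\pi\Div\vu\|_1 .
\]
Let $v$ be $\pi^+$ or $\vt^+$. Since $v$ is bounded away from zero on some disc,
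Poincar\'e's inequality bounds $\log(v+\delta)$ in $W^{1,2}(\Omega)$ independently of
$\delta$. By \eqref{trud} and Fatou's lemma, $v^{-4}$ is integrable. If $v(x_0)=0$ for
some $x_0\in\overline\Omega$, H\"older continuity gives $v^{-4}\ge c|x-x_0|^{-2}$ with
$c>0$. This is not integrable over $\Omega$, so $v$ has no zero.
\end{proof}

In particular $\pi=P(\vr)$, the values of $\vr$ lie in a compact subset of $(0,\bar\vr)$,
and $C^1$ functions of $\vr\in(0,\bar\vr)$ and $\vt\in(0,\infty)$ are admissible test functions.

\section{Uniform bounds}\label{U}

In this section $[\pi,\vu,\vt]$ is any approximate solution. No constant depends on
$\ep$ or $t$.

\subsection{Energy and entropy equations}

Let $\varphi\in W^{1,\infty}(\Omega)$. For $\bphi\in W^{1,4/3}(\Omega;\R^2)$, let
$\cM_\ep(\bphi)$ be the right-hand side of \eqref{A2} minus its left-hand side. By
\eqref{A2}, this number depends only on the trace of $\bphi$. Using also
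$\intO{\vj\cdot\nabla(\varphi|\vu|^2)}=0$, we find
\begin{multline*}
\cM_\ep(\varphi\bar\vu)=\cM_\ep(\varphi\vu)
=\intO{\Bigl[\frac12|\vu|^2\vj+p\vu-\bS_\ep\vu\Bigr]\cdot\nabla\varphi}\\
-\intO{(\bS_\ep:\nabla\vu-p\Div\vu-t\vr\vf\cdot\vu)\varphi}.
\end{multline*}
Combined with \eqref{A3}, this is the \emph{energy equation}
\begin{multline}\label{energy}
\intO{\Bigl[\Bigl(\frac12|\vu|^2+c_v\vt\Bigr)\vj+p\vu-\kappa_\ep\nabla\vt-\bS_\ep\vu\Bigr]
\cdot\nabla\varphi}\\
=L\intB{(\vt-\bar\vt)\varphi}-t\intO{\vr(G+\vf\cdot\vu)\varphi}+\cM_\ep(\varphi\bar\vu).
\end{multline}

Next, put $g(z)=h(z)+\int_{\vr_M}^zh(y)y^{-1}\,\mathrm{d}y$, so that
\[
\nabla\pi=\vr\nabla g(\vr),\qquad \vr s=\vr\bigl(c_v\log\vt-g(\vr)\bigr)+\pi .
\]
We test \eqref{A3} by $\varphi/\vt$. By \eqref{A1}, the convective term equals
$\intO{c_v\log\vt\;\vj\cdot\nabla\varphi}$. Since $\vu\cdot\vn=0$ on $\partial\Omega$, the
pressure term is
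\begin{align*}
-t\intO{\varphi\pi\Div\vu}
&=\intO{\bigl[t\pi\vu\cdot\nabla\varphi+\varphi(\vj+\ep\nabla\pi)\cdot\nabla g(\vr)\bigr]}\\
&=\intO{\Bigl[\bigl(t\pi\vu-g(\vr)\vj\bigr)\cdot\nabla\varphi
+\ep\varphi\frac{|\nabla\pi|^2}{\vr}\Bigr]}.
\end{align*}
The result is the \emph{entropy equation}
\begin{multline}\label{entropy}
\intO{\varphi\Bigl[\frac{\bS_\ep:\nabla\vu+t\vr G}{\vt}+\kappa_\ep|\nabla\log\vt|^2
+\ep\frac{|\nabla\pi|^2}{\vr}\Bigr]}
=L\intB{\varphi\Bigl(1-\frac{\bar\vt}{\vt}\Bigr)}\\
+\intO{\Bigl[\kappa_\ep\nabla\log\vt-t\vr s\vu
+\ep\bigl(c_v\log\vt-g(\vr)\bigr)\nabla\pi\Bigr]\cdot\nabla\varphi}.
\end{multline}
The choice $\varphi=1$ gives
\begin{equation}\label{diss}
\intO{\Bigl[\frac{\bS_\ep:\nabla\vu}{\vt}+\kappa_\ep|\nabla\log\vt|^2
+\ep\frac{|\nabla\pi|^2}{\vr}\Bigr]}+L\intB{\frac{\bar\vt}{\vt}}\le L|\partial\Omega| .
\end{equation}

\subsection{Temperature and velocity estimates}

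\begin{Lemma}\label{Lext}
There are fields $\vv\in W^{1,\infty}(\Omega;\R^2)$ with $\Div\vv=0$,
$\vv|_{\partial\Omega}=\bar\vu|_{\partial\Omega}$ and $\|\vv\|_6$ arbitrarily small.
\end{Lemma}

\begin{proof}
The extension of $\bar\vu$ by zero is bounded and solenoidal in $\R^2$, so it equals
$\nabla^\perp\psi$ for a Lipschitz function $\psi$. This function is constant on each of
the finitely many components of $\R^2\setminus\overline\Omega$. Hence
$Z=\psi(\partial\Omega)$ is finite. The fields
\[
\vv_k=\bigl(1-k\operatorname{dist}(\psi,Z)\bigr)^+\bar\vu
\]
are Lipschitz in $\Omega$, have the trace of $\bar\vu$, and are solenoidal because
$\bar\vu\cdot\nabla\psi=0$. As $k\to\infty$, they converge boundedly to
$1_{\{\psi\in Z\}}\nabla^\perp\psi$. This is zero a.e., since $\nabla\psi=0$ a.e.\ on
every level set of $\psi$.
\end{proof}

\begin{Proposition}\label{Pb}
Every approximate solution satisfies
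\begin{equation}\label{bounds}
\|\log\vt\|_{1,2}+\|\vt^\beta\|_{1,r}+\|\vu\|_{1,r}+\|\bS_\ep\|_r
+\|\vj\|_q+\|\ep\nabla\pi\|_q\lesssim1 .
\end{equation}
In particular, $\vu$ and $\vt^\beta$ are bounded in every $L^q$.
\end{Proposition}

\begin{proof}
We estimate everything in terms of the number
\[
m=\exp\Bigl(\frac1{|\partial\Omega|}\intB{\log\vt}\Bigr).
\]
Jensen's inequality gives $|\partial\Omega|\,m^{\pm1}\le\intB{\vt^{\pm1}}$, so
$m\gtrsim1$ by \eqref{diss}. The function $\log(\vt/m)$ has zero mean on
$\partial\Omega$. Hence \eqref{diss}, Poincar\'e's inequality and \eqref{trud} yield
\begin{equation}\label{m1}
\|\log(\vt/m)\|_{1,2}\lesssim1,\qquad \|\vt^\beta\|_q\lesssim m^\beta,\qquad
\|\Theta\|_q\lesssim m .
\end{equation}
By \eqref{diss}, the function $\sigma=(\bS_\ep:\nabla\vu/\vt)^{1/2}$ is bounded in $L^2$.
By \eqref{stress},
\[
|\bD\vu|\lesssim\vt^{1/2}\sigma,\qquad
|\bS_\ep|\lesssim(1+\Theta^\alpha)^{1/2}\vt^{1/2}\sigma .
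\]
We apply H\"older's inequality and \emph{Korn's inequality}
$\|\vw\|_{1,r}\lesssim\|\bD\vw\|_r$, valid for $\vw\in W_0^{1,r}(\Omega;\R^2)$
\cite[Appendix]{FN}, with $\vw=\vu-\bar\vu$. Together with Sobolev's embedding and
\eqref{helm}, they give
\begin{equation}\label{m2}
\|\vu\|_{1,r}+\|\vj\|_q+\|\ep\nabla\pi\|_q\lesssim m^{1/2},\qquad
\|\bS_\ep\|_r\lesssim m^{(1+\alpha)/2}.
\end{equation}

Now take $\varphi=1$ in \eqref{energy}, and let $\vv$ be as in Lemma \ref{Lext}. Since
$\cM_\ep(\bar\vu)=\cM_\ep(\vv)$ and $\intO{\vj\cdot\nabla(\vu\cdot\vv)}=0$, we have
\[
L\intB{(\vt-\bar\vt)}=\intO{\bigl[(\vj\cdot\nabla\vu)\cdot\vv+\bS_\ep:\nabla\vv
+t\vr\bigl(G+\vf\cdot(\vu-\vv)\bigr)\bigr]}.
\]
The first term on the right is at most $\|\vj\|_6\|\nabla\vu\|_{3/2}\|\vv\|_6$. From
\eqref{m2} and $m\gtrsim1$ we get
\[
m\le c_1\|\vv\|_6\,m+c_2(\vv)\,m^{(1+\alpha)/2},
\]
where $c_1$ does not depend on $\vv$. Fix $\vv$ with $c_1\|\vv\|_6\le\frac12$. As
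$\alpha<1$, it follows that $m\lesssim1$. Now \eqref{bounds} follows from \eqref{m1},
\eqref{m2} and $\nabla\vt^\beta=\beta\vt^\beta\nabla\log\vt$.
\end{proof}

\subsection{Pressure estimates}

Let $t=1$, and let $\langle p\rangle$ be the mean of $p$ over $\Omega$. We use
\emph{Ne\v cas' inequality}
$\|p-\langle p\rangle\|_r\lesssim\|\nabla p\|_{W^{-1,r}(\Omega)}$, the dual form of the
solvability of the divergence equation \cite[Section III.3]{Galdi}. Its right-hand side
is bounded, by \eqref{A2} and \eqref{bounds}.

To control the mean, fix $\vr_1\in(\vr_M,\bar\vr)$. The set $E=\{\vr\le\vr_1\}$ has
measure at least $|\Omega|-M/\vr_1>0$, and $p\le P(\vr_1)\vt$ on $E$. Thus
\[
0\le|E|\langle p\rangle\le\|p-\langle p\rangle\|_1+P(\vr_1)\|\vt\|_1\lesssim1 .
\]
Since $\pi=p/\vt$ and $r<2$ is arbitrary, we conclude that
\begin{equation}\label{press}
\|p\|_r+\|\pi\|_r\lesssim1\qquad\text{if }t=1 .
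\end{equation}

\section{Existence of approximate solutions}\label{S}

We use the \emph{Leray--Schauder theorem} \cite[Theorem 11.6]{GT}. Let
$\cT:X\times[0,1]\to X$ be continuous and compact, with $\cT(\cdot,0)$ constant. If the
fixed points of the maps $\cT(\cdot,t)$, $0\le t\le1$, form a bounded set, then
$\cT(\cdot,1)$ has a fixed point.

We also need two facts from linear elliptic theory. Let $\Theta\in C(\overline\Omega)$ be
positive.
\begin{itemize}
\item The Lam\'e operator $\vw\mapsto-\Div\bS(\Theta,\nabla\vw)$ is an isomorphism from
$W^{1,4}_0(\Omega;\R^2)$ onto $W^{-1,4}(\Omega;\R^2)$. It is symmetric and coercive with
uniformly continuous coefficients, so this is a case of \cite[Theorem 3.1]{GSS}.
\item The form $\intO{\kappa(\Theta)\nabla\vt\cdot\nabla\varphi}+L\intB{\vt\varphi}$
defines an isomorphism from $W^{1,4}(\Omega)$ onto $W^{1,4/3}(\Omega)^*$. With
$\intO{\vt\varphi}$ in place of the boundary term, this is the solvability of the conormal
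problem \cite[Theorem 2.8]{DK}. The two operators differ by a compact one, and ours is
injective (take $\varphi=\vt$), so the Fredholm alternative applies.
\end{itemize}
Both operators depend continuously on $\Theta\in C(\overline\Omega)$ in the operator norm.
Hence so do their inverses.

\begin{Proposition}\label{Pex}
For every $\ep\in(0,1)$ there is an approximate solution with $t=1$.
\end{Proposition}

\begin{proof}
Given $[\pi,\vu,\vt]\in C(\overline\Omega;\R^4)$ and $t\in[0,1]$, define $\vr$, $p$,
$\Theta$ by \eqref{def}. We construct
$\cT([\pi,\vu,\vt],t)=[\hat\pi,\hat\vu,\hat\vt]\in X$ in three steps.
\begin{enumerate}
\item Let $t\vr\vu=\ep\nabla\psi+\vj$ be the Helmholtz decomposition, with $\psi$ of zero
mean. The function $c\mapsto\intO{R(\psi+c)}$ is continuous, has the limits $0$ and
$\bar\vr|\Omega|$ at $-\infty$ and $+\infty$, and is strictly increasing where it is
positive. It therefore equals $M$ at exactly one point $c(\psi)$. By monotonicity,
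\begin{equation}\label{const}
|c(\psi_1)-c(\psi_2)|\le\|\psi_1-\psi_2\|_\infty .
\end{equation}
Put $\hat\pi=\psi+c(\psi)$.
\item Solve \eqref{A2} for $\hat\vu\in\bar\vu+W_0^{1,4}$, with $\bS(\Theta,\nabla\hat\vu)$
on the left and the known functions $\vu$, $\vj$, $p$, $\vr$ on the right.
\item Solve \eqref{A3} with $\hat\vt$ on the left. On the right keep $\vt$, $\vj$, $p$,
$\vr$, $\Theta$, and replace $\vu$ by $\hat\vu$. The data belong to $W^{1,4/3}(\Omega)^*$,
because $\vt^+\vj\in L^4$ and the factor multiplying $\varphi$ is in $L^2$.
\end{enumerate}
No derivative of $[\pi,\vu,\vt]$ occurs, and each step is continuous. Thus $\cT$ is
continuous from $C(\overline\Omega;\R^4)\times[0,1]$ to $X$. Since $X$ embeds compactly in
$C(\overline\Omega;\R^4)$, the restriction of $\cT$ to $X\times[0,1]$ is compact. For
$t=0$ we have $\psi=0$, $\vj=0$, $p=0$ and $\Theta=\ep$, so $\cT(\cdot,0)$ is constant.

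Fixed points are approximate solutions, so they satisfy \eqref{bounds}. We bound them in
$X$, with constants that may now depend on $\ep$. As $\vt$ is bounded in $L^1$, the
functions $\Theta\ge\ep$ are bounded in $C^1(\overline\Omega)$ and lie in a compact subset
of $C(\overline\Omega)$. The inverses of the two linear operators are therefore uniformly
bounded. By \eqref{bounds} and \eqref{const}, $\pi$ is bounded in $W^{1,4}$. Then $p$ and
$\vu\otimes\vj$ are bounded in $L^4$, and \eqref{A2} bounds $\vu$ in $W^{1,4}$. Finally,
$\vt\vj$ is bounded in $L^4$ and $\bS_\ep:\nabla\vu-p\Div\vu$ in $L^2$, so \eqref{A3}
bounds $\vt$ in $W^{1,4}$. The Leray--Schauder theorem applies.
\end{proof}

\section{Limit $\ep\to0$}\label{E}

From now on $t=1$, and the solutions from Proposition \ref{Pex} carry the index $\ep$. We
pass to subsequences without relabelling. By \eqref{bounds} and the compactness of the
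Sobolev and trace embeddings, there are $\vr$, $\vu$ and $\vt>0$ such that
\begin{equation}\label{conv}
\begin{aligned}
\vr_\ep&\to\vr&&\text{weakly-$*$ in }L^\infty(\Omega),\\
\vu_\ep&\to\vu&&\text{weakly in }W^{1,r}(\Omega)\text{ and strongly in }L^q(\Omega),\\
\log\vt_\ep&\to\log\vt&&\text{weakly in }W^{1,2}(\Omega),\text{ a.e.\ in }\Omega
\text{ and a.e.\ on }\partial\Omega,\\
\vt_\ep^\beta&\to\vt^\beta&&\text{weakly in }W^{1,r}(\Omega),\text{ strongly in }
L^q(\Omega)\text{ and in }L^1(\partial\Omega).
\end{aligned}
\end{equation}
The limit satisfies $0\le\vr\le\bar\vr$, $\intO{\vr}=M$ and
$\vu|_{\partial\Omega}=\bar\vu|_{\partial\Omega}$. Moreover $\Theta_\ep\to\vt$ in $L^q$ and
a.e. By \eqref{H3}, the coefficients $\mu_\ep$, $\lambda_\ep$, $\kappa_\ep$ converge to
$\mu(\vt)$, $\lambda(\vt)$, $\kappa(\vt)$ in $L^q$ and a.e. Consequently,
\begin{equation}\label{flux}
\bS_\ep\to\bS(\vt,\nabla\vu),\qquad \kappa_\ep\nabla\vt_\ep\to-\vq,\qquad
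\kappa_\ep\nabla\log\vt_\ep\to-\vq/\vt\qquad\text{weakly in }L^r .
\end{equation}
By \eqref{diss}, $\|\ep\nabla\pi_\ep\|_2\lesssim\sqrt\ep$. Interpolation with
\eqref{bounds} gives
\begin{equation}\label{small}
\ep\nabla\pi_\ep\to0\quad\text{in }L^q .
\end{equation}
Hence $\vj_\ep\to\vr\vu$ weakly in $L^q$, and \eqref{A1} yields the equation of continuity
\eqref{W1}.

\subsection{Strong convergence of the density}

\begin{Proposition}\label{Pd}
We have $\vr<\bar\vr$ a.e., and $\vr_\ep\to\vr$ in $L^2(\Omega)$.
\end{Proposition}

\begin{proof}
\emph{Step 1: the equation of continuity.} We show that
\begin{equation}\label{step1}
\limsup_{\ep\to0}\intO{(\vr_\ep-\vr)\Div\vu_\ep}\le0 .
\end{equation}
Testing \eqref{A1} by $\log\vr_\ep$ gives
\[
\intO{\vr_\ep\Div\vu_\ep}=-\intO{\vu_\ep\cdot\nabla\vr_\ep}
=-\ep\intO{\frac{P'(\vr_\ep)}{\vr_\ep}|\nabla\vr_\ep|^2}\le0 .
\]
It remains to check that $\intO{\vr\Div\vu}=0$. Extend $\vr$ by zero and $\vu$ to a field
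in $W^{1,r}(\R^2;\R^2)$. Then \eqref{W1} means that $\Div(\vr\vu)=0$ in $\R^2$.
\emph{Friedrichs' lemma} \cite[Lemma II.1]{DL} states that, for $\vr\in L^\infty(\R^2)$,
$\vu\in W^{1,r}(\R^2;\R^2)$ and $\vr^\eta=\omega_\eta*\vr$,
\[
\Div(\vr^\eta\vu)-\omega_\eta*\Div(\vr\vu)\to0\quad\text{in }L^1_{\rm loc}(\R^2)
\text{ as }\eta\to0 .
\]
With $b(z)=z\log(z+\delta)$ and $\delta>0$, integration by parts therefore gives
\[
\int_{\R^2}\frac{(\vr^\eta)^2}{\vr^\eta+\delta}\Div\vu\,\mathrm{d}x
=\int_{\R^2}b'(\vr^\eta)\Div(\vr^\eta\vu)\,\mathrm{d}x\to0\quad\text{as }\eta\to0 .
\]
Letting first $\eta\to0$ and then $\delta\to0$ on the left, we obtain
$\intO{\vr\Div\vu}=0$. This proves \eqref{step1}.

\medskip
\emph{Step 2: the momentum equation.} Let $\vw_\ep=\nabla\psi_\ep$, where
$\Delta\psi_\ep=\vr_\ep-\vr$ and $\psi_\ep|_{\partial\Omega}=0$. The inverse of the
Dirichlet Laplacian is bounded from $L^q$ to $W^{2,q}$ \cite[Section 9.6]{GT}. Hence
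$\vw_\ep\to0$ weakly in every $W^{1,q}$, and so uniformly. The functions
\[
A_\ep=(\bS_\ep-p_\ep\bI):\nabla\vw_\ep,\qquad
B_\ep=\nabla\vu_\ep:\nabla\vw_\ep-\Div\vu_\ep\Div\vw_\ep
\]
are bounded in $L^{3/2}$, by \eqref{bounds} and \eqref{press}. Both have a div--curl
structure: for $\varphi\in C_c^\infty(\Omega)$,
\begin{align*}
\intO{\varphi A_\ep}&=\intO{\bigl[\varphi(\vr_\ep\vf-\vj_\ep\cdot\nabla\vu_\ep)
-(\bS_\ep-p_\ep\bI)\nabla\varphi\bigr]\cdot\vw_\ep},\\
\intO{\varphi B_\ep}&=\intO{(\vw_\ep\Div\vu_\ep-\vw_\ep\cdot\nabla\vu_\ep)\cdot\nabla\varphi}.
\end{align*}
The first identity is \eqref{A2} with $\bphi=\varphi\vw_\ep$, with the convective term
rewritten by \eqref{A1}. The second follows by integration by parts, since $\nabla\vw_\ep$
is symmetric. Both right-hand sides are $O(\|\vw_\ep\|_\infty)$. Thus $A_\ep\to0$ and
$B_\ep\to0$ weakly in $L^{3/2}$.

Put $a_\ep=\vt_\ep/(\mu_\ep+\lambda_\ep)$. By \eqref{NF} and the symmetry of
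$\nabla\vw_\ep$, we have pointwise
\[
(\Div\vu_\ep-a_\ep\pi_\ep)(\vr_\ep-\vr)
=\frac{1}{\mu_\ep+\lambda_\ep}A_\ep-\frac{2\mu_\ep}{\mu_\ep+\lambda_\ep}B_\ep .
\]
The two coefficients on the right are bounded and converge a.e., hence strongly in $L^3$.
The integral of the right-hand side therefore tends to zero, and \eqref{step1} gives
\begin{equation}\label{step2}
\limsup_{\ep\to0}\intO{a_\ep\pi_\ep(\vr_\ep-\vr)}\le0 .
\end{equation}

\medskip
\emph{Step 3: monotonicity.} On the set $N=\{\vr=\bar\vr\}$, the positive functions
$\bar\vr-\vr_\ep$ tend to zero weakly, hence in $L^1(N)$. Along a subsequence,
$\pi_\ep=P(\vr_\ep)\to\infty$ a.e.\ on $N$. By \eqref{press} and Fatou's lemma, $|N|=0$.

Let $D$ and $V\ge0$ be weak $L^{3/2}$ limits of $\pi_\ep(\vr_\ep-\vr)$ and
$(\vr_\ep-\vr)^2$. By \eqref{mono},
\[
\pi_\ep(\vr_\ep-\vr)\ge P(\vr)(\vr_\ep-\vr)+h_0(\vr_\ep-\vr)^2 .
\]
On each set $\{\vr\le k\}$ with $k<\bar\vr$, the function $P(\vr)$ is bounded, so the
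first term on the right tends weakly to zero there. Hence $D\ge h_0V$ a.e.\ in $\Omega$.
On the other hand, $a_\ep\to a=\vt/(\mu(\vt)+\lambda(\vt))$ in $L^3$, so \eqref{step2}
reads $\intO{aD}\le0$. Since $a>0$ a.e., we conclude that $V=0$, that is,
$\|\vr_\ep-\vr\|_2\to0$.
\end{proof}

\subsection{The limit system}

We may now assume that $\vr_\ep\to\vr<\bar\vr$ a.e. By \eqref{press}, \eqref{conv},
\eqref{small} and Vitali's theorem,
\[
p_\ep\to\vr\vt h(\vr)\quad\text{in }L^r,\qquad \vj_\ep\to\vr\vu\quad\text{in }L^q .
\]
Together with \eqref{conv} and \eqref{flux}, this shows that $\cM_\ep(\bphi)\to\cM(\bphi)$
for every $\bphi\in W^{1,\infty}(\Omega;\R^2)$, and it gives the limit of every other term
in \eqref{energy}. We obtain \eqref{W2} and \eqref{W3}.

It remains to treat \eqref{entropy}, with $\varphi\ge0$. Since $h$ is nondecreasing,
$|g(z)|\le h(\max\{z,\vr_M\})(1+|\log(z/\vr_M)|)$. Considering $z\le\vr_M$ and
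$z\ge\vr_M$ separately, we find
\[
|g(z)|\lesssim z^{-1/2}+P(z),\qquad 0<z<\bar\vr .
\]
This has two consequences. First,
$|\vr_\ep s(\vr_\ep,\vt_\ep)|\lesssim1+|\log\vt_\ep|+\pi_\ep$, so
$\vr_\ep s(\vr_\ep,\vt_\ep)\to\vr s(\vr,\vt)$ in $L^r$ by Vitali's theorem. Second, the
artificial entropy flux disappears:
\[
\bigl\|\ep\bigl(c_v\log\vt_\ep-g(\vr_\ep)\bigr)\nabla\pi_\ep\bigr\|_1
\lesssim\ep\bigl\|\vr_\ep^{-1/2}\nabla\pi_\ep\bigr\|_2
+\bigl(\|\log\vt_\ep\|_{3/2}+\|\pi_\ep\|_{3/2}\bigr)\|\ep\nabla\pi_\ep\|_3\to0,
\]
by \eqref{diss}, \eqref{bounds}, \eqref{press} and \eqref{small}. In view of \eqref{conv}
and \eqref{flux}, the right-hand side of \eqref{entropy} converges to that of \eqref{W4}.

On the left-hand side we discard the nonnegative term containing $\nabla\pi_\ep$. The term
$\vr_\ep G/\vt_\ep$ converges in $L^1$. By \eqref{stress}, what remains in the bracket is
the sum of the squares of
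\[
\sqrt{2\mu_\ep/\vt_\ep}\;\bD^0\vu_\ep,\qquad
\sqrt{\lambda_\ep/\vt_\ep}\;\Div\vu_\ep,\qquad
\sqrt{\kappa_\ep}\;\nabla\log\vt_\ep .
\]
Each of these is bounded in $L^2$ by \eqref{diss}. Each is also the product of a factor
converging strongly in $L^3$ and a factor converging weakly in $L^{3/2}$. It therefore
converges weakly in $L^2$ to the corresponding expression in $\vu$ and $\vt$. Weak lower
semicontinuity of $F\mapsto\intO{\varphi|F|^2}$ yields \eqref{W4}, and Theorem \ref{T} is
proved. \qed

\section{Concluding remarks}\label{C}

The transport coefficients are never differentiated, and they are bounded from below only
by constants. For this reason \eqref{H3} covers three independent growth exponents in
$[0,1)$, an extension suggested in \cite[Section 9]{CFJP}, and any polynomial growth of
$\kappa$. The restriction $\alpha<1$ enters once, when $m^{(1+\alpha)/2}$ is absorbed in
the proof of Proposition \ref{Pb}.

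Step 2 of Proposition \ref{Pd} needs no information on the gradient of the temperature.
The dimension, on the other hand, is essential in \eqref{trud}, which makes every power of
$\vt$ integrable. We make no claim about the three-dimensional problem, for which we refer
to \cite{GP}.

\end{document}
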